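# Lines on surfaces and variations of Hodge structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the surfaces in $\mathbb P^3$ with the largest known numbers of lines in degrees $3,4,6,8,12$ have a common Hodge theoretic structure. On each of them, the complement of the lines carries a variation of Hodge structure of Calabi–Yau type, with Zariski dense monodromy generated by symplectic transvections. This variation arises in the case of equality in an inequality valid for configurations of lines on all smooth surfaces. For a general cubic surface, we prove that the resulting local system is not rigid.

## 1. Introduction

All varieties in this paper are complex.

### 1.1. Motivation

Large configurations of lines on $K3$-surfaces are by now well understood. Degtyarev and Rams [7] classify them on sextics with simple singularities, and they ask for a geometric meaning of the large configurations that recur in such classifications. Their method relies on the Torelli theorem, which is not available for smooth surfaces $X\subset\mathbb P^3$ of degree $d\ge5$.

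The maximal number of lines on such a surface is unknown for every $d\ge5$, see [24]. It is $27$ for cubics and $64$ for quartics [21, 19, 6]. In general it lies between $3d^2$, attained by the Fermat surface, and $11d^2-30d+18$, see [1]. In degrees $6$, $8$, $12$, the best known surfaces have $180$, $352$, $864$ lines [4, 2].

The five numbers $27,64,180,352,864$ are values of one polynomial, $d(7d-12)$. Moreover, in each case the lines are cut out by a surface of degree $7d-12$ (see §2.3). Our goal is to find the structure behind this coincidence.

The model is the Miyaoka–Yau inequality, which has been used to count lines in [15]. There, equality means that the surface is uniformized by the ball. We prove another inequality, in which equality produces a weight $3$ variation of Hodge structure instead.

### 1.2. Main results

Let $X\subset\mathbb P^3$ be a smooth surface of degree $d\ge3$. By a *configuration* we mean a nonzero reduced divisor $D\subset X$ whose components are lines. It is *extremal* if it is cut out by a surface of degree $7d-12$.

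Following Segre, a line $\ell\subset X$ is of the *second kind* if, at a general point of $\ell$, the other asymptotic tangent has contact of order at least $4$ with $X$. Otherwise, $\ell$ is of the *first kind*. We denote by $\Phi$ the Darboux cubic form of $X$, see §3.1.

**Theorem 1.1** (see §5.1). *Let $D=\{s=0\}$ be an extremal configuration on a smooth surface $X\subset\mathbb P^3$ of degree $d\ge3$. Then $U:=X\smallsetminus D$ carries a polarized real variation of Hodge structure $\mathbb V$ of weight $3$ with the following properties.*

1. *The Hodge bundles $\mathcal H^{3,0},\dots,\mathcal H^{0,3}$ are the restrictions of*
$$\mathcal O(d-2),\qquad T_X(d-2),\qquad \Omega_X(2-d),\qquad \mathcal O(2-d).$$
*The derivative $T_U\to\operatorname{Hom}(\mathcal H^{3,0},\mathcal H^{2,1})$ of the period map is the identity, and the Yukawa coupling is $\Phi/s$.*
2. *The monodromy about a line is a symplectic transvection if the line is of the first kind, and it is trivial otherwise.*
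3. *The monodromy group is Zariski dense in $\mathrm{Sp}(6,\mathbb C)$. The restriction of $\mathbb V$ to any algebraic curve in $U$ has infinite monodromy.*

*In particular, this holds for the configuration of all lines on each surface in Table 1.*

**Table 1.** Surfaces with an extremal configuration (see §1.3)

| $d$ | $X$ | lines | $7d-12$ |
|---|---|---|---|
| 3 | any smooth cubic | 27 | 9 |
| 4 | $X_{\rm tet}$ (Schur's quartic) | 64 | 16 |
| 6 | $X_{\rm oct}$ | 180 | 30 |
| 8 | Maschke's octic | 352 | 44 |
| 12 | $X_{\rm ico}$ | 864 | 72 |

Thus, $U$ is a projective special Kähler manifold [3, 12]. It has the local geometry of a two-dimensional moduli space of Calabi–Yau threefolds, with the lines of the first kind playing the role of conifold loci.

The inequality behind Theorem 1.1 applies to arbitrary configurations. If $D$ consists of $N$ lines, with $I$ intersecting pairs, define its *defect*
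$$\eta(D):=\frac{N^2}{d}-D^2=\frac{N^2}{d}+(d-2)N-2I.$$
By the Hodge index theorem, $\eta(D)\ge0$, with equality if and only if $D$ is cut out by a surface.

**Theorem 1.2** (see §4.3). *Let $D$ be a configuration of $d(7d-12)+e$ lines, $e\ge0$, on a smooth surface of degree $d\ge3$. Then*
$$\eta(D)\ge\frac83(d-1)\,e+\frac{e^2}{d}.$$

**Corollary 1.3** (see §4.3). *If a configuration is cut out by a surface of degree $k$, then $k\le7d-12$. An extremal configuration contains every line of $X$.*

Cubics have moduli, and this is reflected in the monodromy of $\mathbb V$.

**Theorem 1.4** (see §5.2). *Let $X$ be a smooth cubic surface without Eckardt points. Then the monodromy representation of $\mathbb V$ is not rigid. More precisely, it lies in a positive dimensional family of conjugacy classes of irreducible representations $\pi_1(U)\to\mathrm{Sp}(6,\mathbb C)$ taking the meridians of all $27$ lines to transvections.*

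By Theorem 1.1(3), this representation is not pulled back from a curve.

**Remark 1.5.** (1) We do not solve the line counting problem. The results suggest that $d(7d-12)$ bounds the number of lines on every smooth surface, but we have not proved this. Nor do we assert that $\mathbb V$ has an integral structure.

(2) The first statement of Corollary 1.3 is close to Segre's bound $8d-14$ on the valency of a line of the first kind (see [21, 1]). That bound implies the statement whenever the configuration contains such a line. Theorem 1.2 needs no assumption on the kinds.

(3) The idea of obtaining an inequality and a uniformization from a system of Hodge bundles is Simpson's [22]; we use it in the form given by Mochizuki [16]. The closest earlier construction known to us is that of Donagi and Pantev [10], who obtain local systems on the complement of the $16$ lines of a quartic del Pezzo surface from parabolic Higgs bundles. Our contribution is the Higgs bundle of §4.

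### 1.3. Notation in Table 1

The surfaces $X_{\rm tet}$, $X_{\rm oct}$, $X_{\rm ico}$ are given by
$$\varphi(x_0,x_1)=\varphi(x_2,x_3),\tag{1.1}$$
where the roots of the binary form $\varphi$ are the vertices of a regular tetrahedron, octahedron, or icosahedron. Maschke's octic is
$$\sum_i x_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2=0.$$

### 1.4. Contents of the paper

In §2 we state the results on Higgs bundles that we use and verify Table 1. In §3 we study the Darboux form near the lines. In §4 we attach a Higgs bundle to a configuration, prove its stability, and deduce Theorem 1.2. Theorems 1.1 and 1.4 are proved in §5.

## 2. Preliminaries

### 2.1. Common notation

We write $h$, $K$, $T$, $\Omega$ for the hyperplane class, canonical class, tangent bundle, and cotangent bundle of $X$. Then
$$h^2=d,\qquad K=(d-4)h,\qquad 2\operatorname{ch}_2(T)=K^2-2c_2=d(4-d^2).\tag{2.1}$$
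A line $\ell\subset X$ has $\ell^2=2-d<0$, so it does not move. The surface $X$ is simply connected and projectively normal. Hence, a configuration is cut out by a surface of degree $k$ if and only if it is numerically equivalent to $kh$.

The bundle $T$ is $h$-semistable. For $d\ge4$ this follows from the existence of a Kähler–Einstein metric in the class $h$, see [14]; for $d=3$, see [11].

### 2.2. Logarithmic Higgs bundles

Let $Y$ be a smooth projective surface and $B\subset Y$ a simple normal crossing divisor. A *logarithmic Higgs bundle* is a vector bundle $E$ with a map
$$\theta\colon E\to E\otimes\Omega_Y(\log B),\qquad\theta\wedge\theta=0.$$
We always give $E$ the trivial parabolic structure. Stability refers to the slopes of $\theta$-invariant subsheaves.

A Hermitian metric on $E|_{Y\smallsetminus B}$, with Chern connection $\nabla_0$, is *pluriharmonic* if the connection $\nabla:=\nabla_0+\theta+\theta^*$ is flat.

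**Theorem 2.1** (see [16, Theorems 1.4 and 1.7]; for (3), see [23, 17]). *Let $(E,\theta)$ be a logarithmic Higgs bundle of rank $r$, stable with respect to an ample class.*

1. *One has $\operatorname{ch}_2(E)\le c_1(E)^2/2r$.*
2. *If $c_1(E)=0$ and $\operatorname{ch}_2(E)=0$, there is a pluriharmonic metric adapted to the parabolic structure, unique up to a constant factor. For this metric, a locally bounded holomorphic endomorphism of $E|_{Y\smallsetminus B}$ extends across $B$.*
3. *If, in addition, the residues of $\theta$ are nilpotent, then the monodromy of $\nabla$ about each component of $B$ is unipotent. Its logarithm has the same Jordan type as the residue at a general point of that component.*

The next statement is needed only for Theorem 1.4. A pluriharmonic metric is called *tame and purely imaginary* if the eigenvalues of its Higgs field have at most logarithmic poles at infinity, with purely imaginary residues. This property is preserved by restriction to smooth subvarieties, and it holds whenever the Higgs field is nilpotent.

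**Theorem 2.2** (see [13, 17]). *An irreducible local system on a smooth quasi-projective variety has a tame purely imaginary pluriharmonic metric, unique up to a constant factor. The value of its Higgs field on a logarithmic vector field has locally bounded norm near a normal crossing boundary.*

### 2.3. The surfaces in Table 1

For a cubic, it is classical that the sum of the $27$ lines is $9h$.

Let $X$ be as in (1.1). Write $u=(x_0,x_1)$ and $u'=(x_2,x_3)$, and let $G\subset\mathrm{PGL}(2,\mathbb C)$ be the rotation group of the polyhedron. It has order $12$, $24$, or $60$, and it is transitive on the $d$ roots of $\varphi$. There are two obvious configurations on $X$:

- $D_1:=\{\varphi(u)=0\}\sim dh$, consisting of the $d^2$ lines that join a root of $\varphi(u)$ to a root of $\varphi(u')$;
- $D_2$, consisting of the $d|G|$ graphs $u'=gu$ of the linear maps $g$ preserving $\varphi$.

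For $\gamma\in G$, the quadric $[u']=\gamma[u]$ contains $d$ lines of $D_1$ and $d$ lines of $D_2$, so these form its whole intersection with $X$. A line of $D_1$ lies on $|G|/d$ of these quadrics, and a line of $D_2$ lies on one. Summing over $\gamma$, we get
$$2|G|h\sim\frac{|G|}{d}D_1+D_2.$$
Hence $D_1+D_2\sim(d+|G|)h$, which is $16h$, $30h$, or $72h$. By Corollary 1.3, there are no other lines.

Maschke's octic contains $352$ lines [2]. Its equation is the lowest invariant of the reflection group $G_{31}$, whose degrees are $8,12,20,24$. Therefore $X/G_{31}=\mathbb P(12,20,24)$, and the invariant part of $H^2(X;\mathbb Q)$ is $\mathbb Qh$. The sum of all lines is invariant, so it equals $44h$.

## 3. The Darboux form

The form considered here is classical (see, e.g., [18]). We need its degree and its behavior along the lines, so we give the details.

### 3.1. The definition

In suitable affine coordinates, $X$ is locally a graph $z=F(x,y)$. Put
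$$q:=d^2F,\qquad c:=d^3F,\qquad \Delta:=F_{xx}F_{yy}-F_{xy}^2,$$
where $q$ and $c$ are regarded as a quadratic and a cubic form on $T$. The function $\Delta$ is the Jacobian of the Gauss map. This map is finite, so $\Delta\not\equiv0$. The points where $\Delta=0$ are called *parabolic*.

At a non-parabolic point, $q=\omega_1\omega_2$ for two independent linear forms, whose kernels are the *asymptotic directions*. There is a unique cubic form
$$c_0=\beta\omega_1^3+\gamma\omega_2^3\tag{3.1}$$
congruent to $c$ modulo $q$, that is, agreeing with $c$ on both asymptotic directions.

The span of $\omega_1^3,\omega_2^3$ is the space of cubic forms with zero $q$-trace. The trace of $c$ is $d\log\Delta$, and the trace of $q\tau$ is $\frac43\tau$ for any linear form $\tau$. Hence, the *Darboux form* $\Phi:=4\Delta c_0$ is given by
$$\Phi=4\Delta\,c-3q\,d\Delta.\tag{3.2}$$

**Lemma 3.1.** *The expressions (3.2) define a global section $\Phi$ of $\operatorname{Sym}^3\Omega\otimes\mathcal O(5d-8)$.*

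*Proof.* Locally, the equation of $X$ is $f=u\cdot(F-z)$ with $u$ a unit. Its restriction to the tangent line with direction $v$ and parameter $t$ is
$$u\cdot\Bigl(\tfrac12q(v)t^2+\tfrac16c(v)t^3+\dots\Bigr).$$
Thus $uq(v)$ is an element of the fiber of $\mathcal O(d)$ independent of the coordinates. So is $uc(v)$ when $q(v)=0$.

It follows that $uq$ is a global section of $\operatorname{Sym}^2\Omega\otimes\mathcal O(d)$. Its determinant $u^2\Delta(dx\wedge dy)^2$ is a section of $\mathcal O(2K+2dh)=\mathcal O(4d-8)$. Likewise, $uc_0$ is a section of $\operatorname{Sym}^3\Omega\otimes\mathcal O(d)$ over the non-parabolic locus. By (3.2), the product of the last two sections is regular on all of $X$. ∎

**Lemma 3.2.** *At a general point of $X$, no nonzero tangent vector $w$ satisfies $\Phi(w,\cdot,\cdot)=0$.*

*Proof.* By (3.1), it suffices to show that $\beta\gamma\not\equiv0$. Assume the contrary, so that $c$ vanishes on a local field of asymptotic directions. Consider an integral curve of this field in the $(x,y)$-plane, with velocity $v$. Differentiating $q(v,v)=0$ gives
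$$c(v,v,v)+2q(v,\dot v)=0.$$
Hence $q(v,\dot v)=0$. Since $q$ is nondegenerate and $v$ is isotropic, $\dot v$ is proportional to $v$. The curve is therefore straight, and $F$ is affine along it because $q(v,v)=0$. We obtain a continuous family of lines on $X$, which is impossible. ∎

### 3.2. The Darboux form near the lines

**Lemma 3.3.** *Let $\ell\subset X$ be a line, with local equation $y=0$. Then $\Phi\equiv g\,dy^3\bmod y$ for a function $g$ on $\ell$. One has $g\equiv0$ if and only if $\ell$ is of the second kind.*

*Proof.* We can assume that $\ell=\{y=z=0\}$. Along $\ell$ we have $F_{xx}=F_{xxx}=0$ and $\Delta=-F_{xy}^2$. The Gauss map restricts to $x\mapsto F_y(x,0)$ and is not constant, so a general point of $\ell$ is not parabolic.

At such a point we can take $\omega_2=dy$ in (3.1). Since $c_0(\partial_x)=c(\partial_x)=0$, we get $\beta=0$. The coefficient $\gamma$ vanishes if and only if $c$ vanishes on the other asymptotic direction, which means contact of order at least $4$. The congruence extends to all of $\ell$ by continuity. ∎

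**Lemma 3.4.** *If $m\ge3$ lines of $X$ pass through a point $P$, then the coefficients of $\Phi$ vanish at $P$ to order at least $m-1$.*

*Proof.* Choose coordinates centered at $P$ so that the tangent plane is $z=0$. It contains all $m$ lines, so $\operatorname{ord}_PF\ge m$. By (3.2), $\operatorname{ord}_P\Phi\ge3m-7\ge m-1$. ∎

## 4. The Higgs bundle of a configuration

In this section we fix a configuration $D$ of $N$ lines and a section $s$ of $\mathcal O(D)$ with divisor $D$.

### 4.1. The construction

Put
$$A:=\mathcal O\bigl((5d-8)h-D\bigr),\qquad\Psi:=\Phi/s.$$
Then $\Psi$ is a meromorphic section of $\operatorname{Sym}^3\Omega\otimes A$, regular off $D$. Consider the rank $6$ bundle
$$E=E_0\oplus E_1\oplus E_2\oplus E_3:=\mathcal O\oplus T\oplus(\Omega\otimes A)\oplus A.$$
For a tangent vector $v$, define $\theta_v\colon E_i\to E_{i+1}$ by
$$\theta_v(1)=v,\qquad\theta_v(w)=\Psi(v,w,\cdot),\qquad\theta_v(\alpha)=\alpha(v),\qquad\theta_v(E_3)=0,\tag{4.1}$$
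where $w\in E_1$ and $\alpha\in E_2$. Since $\Psi$ is symmetric, the operators $\theta_v$ commute.

Let $\pi\colon Y\to X$ be the blow-up of all points lying on at least three lines of $D$. The reduced preimage $B$ of $D$ has simple normal crossings.

**Lemma 4.1.** *The pair $(\pi^*E,\pi^*\theta)$ is a logarithmic Higgs bundle on $(Y,B)$ with nilpotent residues. At a general point of a line $\ell\subset D$, the residue has rank $1$ if $\ell$ is of the first kind and rank $0$ otherwise.*

*Proof.* The sheaf $\operatorname{End}(\pi^*E)\otimes\Omega_Y(\log B)$ is locally free, so it suffices to check regularity at a general point of each component of $B$. Only the map $E_1\to E_2$ can have poles.

Along a line, by Lemma 3.3, the polar part of this map is a unit multiple of
$$w\longmapsto g\,dy(w)\,dy\otimes\frac{dy}{y}.$$
It is logarithmic, and its residue has the stated rank.

Along the exceptional curve over an $m$-fold point of $D$, the section $s$ vanishes to order $m$. By Lemma 3.4, the coefficients of $\Psi$ have at most simple poles there. On the other hand, $\pi^*dx$ and $\pi^*dy$ vanish along this curve as sections of $\Omega_Y(\log B)$. Hence $\pi^*\theta$ is logarithmic.

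All residues are nilpotent because $\theta$ raises the grading. ∎

### 4.2. Stability

**Proposition 4.2.** *If $N\ge d(7d-12)$, then $(\pi^*E,\pi^*\theta)$ is stable with respect to some ample class on $Y$.*

*Proof.* We first consider slopes with respect to $h$. Put
$$\kappa:=K\cdot h=d(d-4),\qquad p:=-\tfrac12A\cdot h=\tfrac12\bigl(N-d(5d-8)\bigr)\ge d(d-2).$$
Since $c_1(E)=3A$, we have $\mu(E)=-p$. The bundles $E_0,\dots,E_3$ are semistable, and the differences $\mu(E_i)-\mu(E)$ are, respectively,
$$p,\qquad p-\tfrac12\kappa,\qquad\tfrac12\kappa-p,\qquad-p.$$

Let $W\subset E$ be a subsheaf of rank $0<r<6$ whose generic fiber is $\theta$-invariant. The filtration of $E$ by the subbundles $\bigoplus_{j\ge i}E_j$ induces one on $W$. Denote its graded pieces by $W_i\subset E_i$ and their ranks by $r_i$. At the generic point, $\theta_v(W_i)\subset W_{i+1}$ for all $v$. By (4.1) and Lemma 3.2,

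- if $r_0=1$, then $r_1=2$;
- if $r_1\ge1$, then $r_2\ge1$;
- if $r_1=2$, then $r_2=2$, since the forms $\Psi(v,w,\cdot)$ have no common kernel;
- if $r_2\ge1$, then $r_3=1$.

Since $0<r<6$, these implications give $r_0=0$, $r_3=1$, and $0\le r_2-r_1\le2$. Therefore,
$$\deg W-r\mu(E)\le(r_2-r_1)\bigl(\tfrac12\kappa-p\bigr)-p\le\max\{-p,\ \kappa-3p\}<0.$$

Thus, with respect to $\pi^*h$, the slope of every invariant subsheaf of $\pi^*E$ of rank $0<r<6$ is smaller than that of $\pi^*E$ by a fixed positive amount. Let $L$ be an ample class on $Y$. The $L$-slopes of all subsheaves of $\pi^*E$ are bounded above. Hence, the Higgs bundle is stable with respect to the ample class $\pi^*h+\varepsilon L$ for small rational $\varepsilon>0$. ∎

### 4.3. Proofs of Theorem 1.2 and Corollary 1.3

We have $c_1(E)=3A$ and
$$\operatorname{ch}_2(E)=2\operatorname{ch}_2(T)+K\cdot A+\tfrac32A^2.$$
Using (2.1), we obtain
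$$\operatorname{ch}_2(E)-\frac{c_1(E)^2}{12}=d(4-d^2)+K\cdot A+\frac34A^2=\frac34\Bigl(A+\frac23K\Bigr)^2-\frac43d(d-1)^2.$$
Write $N=d(7d-12)+e$. The class
$$-\Bigl(A+\frac23K\Bigr)=D-\frac{17d-32}{3}\,h$$
has degree $e+\frac43d(d-1)$, and its projection to $h^\perp$ has square $-\eta(D)$. Hence
$$\operatorname{ch}_2(E)-\frac{c_1(E)^2}{12}=\frac34\Bigl(\frac{e^2}{d}+\frac83(d-1)e-\eta(D)\Bigr).\tag{4.2}$$
These Chern numbers are unchanged by $\pi^*$. If $e\ge0$, then (4.2) is nonpositive by Proposition 4.2 and Theorem 2.1(1). This proves Theorem 1.2.

If $D\sim kh$, then $\eta(D)=0$, and Theorem 1.2 excludes $e>0$. Hence $k\le7d-12$.

Finally, let $D$ be extremal, and assume that $\ell\subset X$ is a line not in $D$. The defect depends only on the class modulo $h$. Therefore, the configuration $D+\ell$ has $e=1$ and
$$\eta(D+\ell)=\eta(\ell)=\frac{(d-1)^2}{d}<\frac83(d-1),$$
contrary to Theorem 1.2. ∎

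## 5. The variation of Hodge structure

### 5.1. Proof of Theorem 1.1

Let $D$ be extremal. Then $A=\mathcal O(4-2d)$ and $e=\eta(D)=0$. From now on, we replace $E$ with its twist
$$E(d-2)=\mathcal O(d-2)\oplus T(d-2)\oplus\Omega(2-d)\oplus\mathcal O(2-d).$$
Twisting changes neither the stability nor the left hand side of (4.2). Hence $c_1(E)=0$ and $\operatorname{ch}_2(E)=0$. Theorem 2.1(2) gives a pluriharmonic metric $\langle\cdot,\cdot\rangle$ on $E|_U$ and a flat connection $\nabla$.

*The Hodge decomposition.* We use Simpson's argument [22]. For $|\zeta|=1$, the automorphism acting by $\zeta^i$ on $E_i$ takes $\theta$ to $\zeta\theta$. The metric is pluriharmonic for $\zeta\theta$ as well. By uniqueness, this automorphism multiplies the metric by a constant, and the constant is $1$ since $E_0$ is fixed.

Thus, the summands $E_i$ are pairwise orthogonal. Let $C$ act by $(-1)^i$ on $E_i$. Then $\nabla$ satisfies Griffiths transversality and preserves the Hermitian form $\langle\cdot,C\cdot\rangle$. We obtain a polarized complex variation of Hodge structure with $\mathcal H^{3-i,i}=E_i|_U$.

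*The real structure.* Define a symplectic form $\psi$ on $E$, pairing $E_i$ with $E_{3-i}$, by
$$\psi(a,b)=ab\quad(a\in E_0,\ b\in E_3),\qquad\psi(w,\alpha)=-\alpha(w)\quad(w\in E_1,\ \alpha\in E_2).$$
By (4.1) and the symmetry of $\Psi$,
$$\psi(\theta_v\cdot,\cdot)+\psi(\cdot,\theta_v\cdot)=0.$$
So $\psi$ identifies the Higgs bundle with its dual. By uniqueness again, we can scale the metric so that this identification is an isometry. Then $\psi$ is $\nabla$-flat.

Define an antilinear isometry $\sigma$ by $\psi(a,\sigma b)=\langle a,b\rangle$. It exchanges $E_i$ and $E_{3-i}$, so $C\sigma=-\sigma C$. Since $\psi$ is skew, $\sigma^2=-1$. Hence $(\sigma C)^2=1$. Furthermore, $\sigma C$ is flat, since
$$\psi(a,\sigma Cb)=\langle a,Cb\rangle$$
and both forms are flat. Thus $\sigma C$ is a flat real structure exchanging $\mathcal H^{p,q}$ and $\mathcal H^{q,p}$, and a constant multiple of $\psi$ is a polarization. This defines $\mathbb V$.

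Statement (1) is now a restatement of (4.1). Statement (2) follows from Lemma 4.1 and Theorem 2.1(3).

*The monodromy group.* The local system of a polarized variation of Hodge structure on a quasi-projective variety is semisimple. By the theorem of the fixed part, the Hodge components of a flat endomorphism are flat; see [20] and [9, §1]. Each such component is holomorphic, commutes with $\theta$, and has constant norm. It extends to $\pi^*E$ and is scalar by stability. Therefore, $\mathbb V_{\mathbb C}$ is irreducible.

Since $X$ is simply connected, $\pi_1(U)$ is generated by meridians of the lines. Hence, the monodromy group is generated by symplectic transvections. Their logarithms generate a Lie subalgebra of $\mathfrak{sp}(6,\mathbb C)$ that acts irreducibly. An irreducible Lie subalgebra generated by operators of the form $a\mapsto\psi(a,\delta)\delta$ is the whole symplectic algebra [8, Lemme 5.11]. Thus, the monodromy group is Zariski dense.

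If the monodromy on a curve in $U$ were finite, the theorem of the fixed part would make the period map locally constant along this curve. This contradicts (1).

The surfaces in Table 1 satisfy the hypothesis by §2.3. ∎

**Example 5.1.** Let $X$ be as in (1.1). The stabilizer in $G$ of a root of $\varphi$ is cyclic of order at least $3$. In coordinates diagonalizing it,
$$\varphi=x_0^{d-1}x_1+O(x_1^4).$$
Hence, along a line of $D_1$, the equation of $X$ agrees with that of the ruled surface $x_0^{d-1}x_1=x_2^{d-1}x_3$ modulo $(x_1,x_3)^4$. The lines of $D_1$ are therefore of the second kind.

The lines of $D_2$ form a single orbit under the projective automorphisms of $X$. The monodromy is not trivial, so they are all of the first kind. Thus, $\mathbb V$ has nontrivial local monodromy about exactly $48$, $144$, or $720$ lines.

On a cubic, a line with contact of order $4$ lies on the surface. Hence, all $27$ lines are of the first kind.

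### 5.2. Proof of Theorem 1.4

Since $X$ has no Eckardt points, $D$ has simple normal crossings and $Y=X$. Let $\rho$ be the monodromy representation of $\mathbb V$. Let $\mathcal M$ be the variety of conjugacy classes of irreducible representations $\pi_1(U)\to\mathrm{Sp}(6,\mathbb C)$ that take meridians to transvections. By Theorem 1.1 and Example 5.1, $[\rho]\in\mathcal M$. Assume that this point is isolated.

Choose a general pencil of cubics through $X$. Its Kodaira–Spencer class in $H^1(X,T)\cong\mathbb C^4$ is nonzero. Remove the singular members and those with Eckardt points. We get a family $\mathcal X\to S$ over an affine curve, in which the lines sweep out a relative normal crossing divisor $\mathcal D$. The complement $\mathcal U:=\mathcal X\smallsetminus\mathcal D$ is a topologically locally trivial fibration over $S$.

The group $\pi_1(S)$ acts on $\mathcal M$ and permutes its finitely many isolated points. After a finite étale base change, we can assume that it fixes $[\rho]$ and each of the $27$ lines. The Kodaira–Spencer class at $X$ remains nonzero.

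Since $S$ is an affine curve, $\pi_2(S)=0$ and $\pi_1(S)$ is free. Hence
$$\pi_1(\mathcal U)=\pi_1(U)\rtimes\pi_1(S).$$
Each free generator of $\pi_1(S)$ takes $\rho$ to a conjugate representation. Choosing a conjugating matrix for each generator, we extend $\rho$ to an irreducible representation of $\pi_1(\mathcal U)$.

By Theorem 2.2, the extended local system has a tame purely imaginary pluriharmonic metric; let $\Theta$ be its Higgs field. By uniqueness, this metric restricts on $U$ to a multiple of the Hodge metric. The corresponding Higgs bundle therefore restricts to $(E,\theta)|_U$.

Let $\xi$ be a local section of $T_{\mathcal X}(-\log\mathcal D)$ near a point of $X$. The endomorphism $\Theta(\xi)|_U$ is holomorphic and locally bounded, so it extends across $D$ by Theorem 2.1(2). Taking its component $E_0\to E_1$, we obtain a map
$$T_{\mathcal X}(-\log\mathcal D)|_X\longrightarrow\operatorname{Hom}(E_0,E_1)=T.$$
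By (4.1), this map extends the inclusion $T(-\log D)\subset T$. Consequently, the class of the extension
$$0\to T(-\log D)\to T_{\mathcal X}(-\log\mathcal D)|_X\to\mathcal O_X\to0$$
has zero image in $H^1(X,T)$. But this image is the Kodaira–Spencer class of $\mathcal X\to S$ at $X$, a contradiction. ∎

## References

1. T. Bauer and S. Rams, *Counting lines on projective surfaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **24** (2023).
2. S. Boissière and A. Sarti, *Counting lines on surfaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **6** (2007), 39–52.
3. R. Bryant and P. Griffiths, *Some observations on the infinitesimal period relations for regular threefolds with trivial canonical bundle*, Arithmetic and Geometry II, Birkhäuser, 1983, 77–102.
4. L. Caporaso, J. Harris, and B. Mazur, *How many rational points can a curve have?*, The Moduli Space of Curves, Birkhäuser, 1995, 13–31.
5. A. Degtyarev, *Lines on smooth polarized K3-surfaces*, Discrete Comput. Geom. **62** (2019), 601–648.
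6. A. Degtyarev, I. Itenberg, and A. S. Sertöz, *Lines on quartic surfaces*, Math. Ann. **368** (2017), 753–809.
7. A. Degtyarev and S. Rams, *Lines on K3-sextics with simple singularities*, arXiv:2512.08018.
8. P. Deligne, *La conjecture de Weil. I*, Publ. Math. IHÉS **43** (1974), 273–307.
9. P. Deligne, *Un théorème de finitude pour la monodromie*, Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 1–19.
10. R. Donagi and T. Pantev, *Parabolic Hecke eigensheaves*, arXiv:1910.02357.
11. R. Fahlaoui, *Stabilité du fibré tangent des surfaces de del Pezzo*, Math. Ann. **283** (1989), 171–176.
12. D. Freed, *Special Kähler manifolds*, Comm. Math. Phys. **203** (1999), 31–52.
13. J. Jost and K. Zuo, *Harmonic maps of infinite energy and rigidity results for representations of fundamental groups of quasiprojective varieties*, J. Differential Geom. **47** (1997), 469–503.
14. S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.
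15. Y. Miyaoka, *Counting lines and conics on a surface*, Publ. RIMS **45** (2009), 919–923.
16. T. Mochizuki, *Kobayashi–Hitchin correspondence for tame harmonic bundles and an application*, Astérisque **309** (2006); arXiv:math/0411300.
17. T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules*, I, II, Mem. Amer. Math. Soc. **185** (2007).
18. E. P. Lane, *A Treatise on Projective Differential Geometry*, University of Chicago Press, 1942.
19. S. Rams and M. Schütt, *64 lines on smooth quartic surfaces*, Math. Ann. **362** (2015), 679–698.
20. W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. **22** (1973), 211–319.
21. B. Segre, *The maximum number of lines lying on a quartic surface*, Quart. J. Math. **14** (1943), 86–96.
22. C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. **1** (1988), 867–918.
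23. C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. **3** (1990), 713–770.
24. X. Yu and Z. Zhu, *A smooth quintic surface with 85 lines and Picard number 43*, arXiv:2609.26862.
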